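\documentclass[12pt]{amsart}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hb}{\overline H}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{quest}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Flat pieces of the effective burning velocity]{An area identity and flat pieces of the effective burning velocity at all flow amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Effective burning velocity, effective Hamiltonian, Aubry--Mather theory, cat's eye flow, rigidity}
\subjclass[2020]{35B27, 35F21, 37J51, 49L25}

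\begin{abstract}
Jing, Tran and Yu proved that, in the plane, the level curve of the Majda--Souganidis effective burning velocity has flat pieces when a given periodic incompressible flow $V$ is made very weak or very strong. They conjectured that this holds at every amplitude. We prove the conjecture for all flows with $\|V\|_\infty\le\frac32\|V\|_2$, which settles their question on cat's eye flows, and for an open dense set of flows. For arbitrary flows we replace their thresholds by an absolute bound on $\|V\|_\infty$ and by the explicit condition $\|V\|_2^2\ge2(1+\|V\|_\infty)$. The main tool is an area identity for a loop of invariant tori of varying energy. We also obtain flat pieces for weak flows in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

In the combustion model of Majda and Souganidis \cite{MS94}, a thin flame with KPP reaction is carried by a flow that oscillates on a scale much larger than the flame thickness. The flow is a smooth $\Z^n$-periodic field $V:\R^n\to\R^n$, $n\ge2$, and we always assume
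\[
\operatorname{div}V=0,\qquad \int_{\T^n}V\,dx=0,\qquad \T^n=\R^n/\Z^n .
\]
When both scales tend to zero, the flame front moves with a normal speed $\alpha$, the \emph{effective burning velocity}. After the physical constants are normalized, it is given by
\begin{equation}\label{alpha}
\alpha(p)=\inf_{\lambda>0}\frac{1+\Hb(\lambda p)}{\lambda}.
\end{equation}
Here $\Hb(P)$ is the only constant for which the cell problem
\begin{equation}\label{cell}
|P+Du|^2+V(x)\cdot(P+Du)=\Hb(P)\quad\text{in }\T^n
\end{equation}
has a viscosity solution \cite{LPV}. The function $\alpha$ is convex and positively homogeneous of degree one, and it equals $2|p|$ when $V\equiv0$. We write $S_V=\{\alpha=1\}$. A \emph{flat piece} is a nondegenerate segment contained in $S_V$. Jing, Tran and Yu \cite{JTY} asked the following.

\begin{quest}
Does $S_V$ have a flat piece whenever $V\not\equiv0$?
\end{quest}

Let us recall what is known. For Riemannian metrics on $\T^2$, Bangert \cite{Ban} showed that strict convexity of a level curve of the effective Hamiltonian produces foliations by minimal geodesics. The metric is then flat by Hopf's theorem \cite{Hopf}. Massart and Sorrentino \cite{MSo} obtained the foliations for Tonelli Hamiltonians, and Bialy \cite{Bia} proved a magnetic version of Hopf's theorem. Such rigidity results concern a single energy level. They do not apply to $S_V$, because the energy selected by \eqref{alpha} changes with the direction of $p$.

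For a fixed $V\not\equiv0$, three results are proved in \cite{JTY}. In any dimension, $S_{AV}$ is not a round sphere for small $A>0$. In dimension two, $S_{AV}$ has flat pieces if $A$ is small enough or large enough; the thresholds come from compactness arguments and depend on $V$. Finally, there are flat pieces at every amplitude for planar shear flows and for the standard cellular flow. The authors conjectured that in the plane no restriction on $A$ is needed, and singled out the cat's eye flow as an open case. They also left open the existence of flat pieces for $n\ge3$. We know of no later progress on these questions.

Our first result replaces non-roundness by flat pieces in all dimensions.

\begin{theo}\label{main1}
Let $n\ge2$ and $V\not\equiv0$. There are $c,\ep_0>0$ such that $S_{\ep V}$ contains a segment of length $c\sqrt\ep$ for every $\ep\in(0,\ep_0)$.
\end{theo}

The main result is two dimensional. It involves only the norms of $V$ in $L^\infty(\T^2)$ and $L^2(\T^2)$, and no derivatives or information on the streamlines.

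\begin{theo}\label{main2}
There is an absolute constant $\ep_*\in(0,1]$ with the following property. Let $n=2$ and $V\not\equiv0$. Then $S_V$ has a flat piece in each of these cases:
\begin{itemize}
\item[(1)] {\upshape(weak flow)} $\|V\|_\infty\le\ep_*$;
\item[(2)] {\upshape(strong flow)} $\|V\|_2^2\ge2(1+\|V\|_\infty)$;
\item[(3)] {\upshape(any amplitude)} $\|V\|_\infty\le\frac32\|V\|_2$.
\end{itemize}
\end{theo}

By (1) and (2), the curve $S_{AV}$ can be strictly convex only if
\begin{equation}\label{window}
\frac{\ep_*}{\|V\|_\infty}\le A\le\frac{3\|V\|_\infty}{\|V\|_2^2}.
\end{equation}
Condition (3) does not depend on the amplitude, and it covers the case singled out in \cite{JTY}.

\begin{cor}[cat's eye flow]
Let $\delta\in\R$ and $V=(-K_{x_2},K_{x_1})$, where
\[
K=\sin(2\pi x_1)\sin(2\pi x_2)+\delta\cos(2\pi x_1)\cos(2\pi x_2).
\]
Then $S_{AV}$ has a flat piece for every $A\ne0$.
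\end{cor}

Indeed, $\|V\|_\infty=\sqrt2\,\|V\|_2$ for these flows, because
\[
|V|^2=2\pi^2\big[(1+\delta)^2\sin^2 2\pi(x_1-x_2)+(1-\delta)^2\sin^2 2\pi(x_1+x_2)\big].
\]

The conjecture also holds for typical flows. Let $\mathcal V$ be the space of smooth, periodic, incompressible, mean zero fields on $\R^2$, with the $C^\infty$ topology.

\begin{theo}\label{main3}
There is an open dense set $\mathcal G\subset\mathcal V$ such that $S_{AV}$ has a flat piece for all $V\in\mathcal G$ and all $A>0$.
\end{theo}

We do not prove the conjecture in full. It remains open for amplitudes in the range \eqref{window}, for those $V$ in the nowhere dense set $\mathcal V\setminus\mathcal G$ that satisfy $\|V\|_\infty>\frac32\|V\|_2$.

The idea behind Theorem \ref{main2} is as follows. If $S_V$ is strictly convex, then \eqref{cell} has a closed loop of classical solutions, and their gradients trace a Jordan curve over each point of $\T^2$. We compute a weighted area of this curve and average it over the torus. The computation follows an idea of Burago and Ivanov \cite{BI}, who used the cyclic order of gradients of distance-like functions to estimate the area of Finsler surfaces. Their setting corresponds to a fixed energy. The new difficulty here is to control the terms created by the variation of the energy along the loop.

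\subsection*{Outline of the paper}
Section 2 collects facts from weak KAM theory and bounds the energies selected by \eqref{alpha}. Theorem \ref{main1} is proved in Section 3. Section 4 contains the area identity and the proofs of Theorems \ref{main2} and \ref{main3}.

\section{Preliminaries}

Throughout the paper we write
\[
b=\tfrac12V,\qquad M=\|b\|_\infty,\qquad N=\|b\|_2 .
\]
For a solution $u$ of \eqref{cell} we put $h=\Hb(P)$, $p=P+Du$ and $X=p+b$. The equation then takes either of the forms
\begin{equation}\label{forms}
|X|^2=h+|b|^2,\qquad 2X\cdot p=|p|^2+h .
\end{equation}
Since $\int b\cdot p\,dx=0$, integration of \eqref{cell} gives
\begin{equation}\label{mean}
h=\int_{\T^n}|p|^2\,dx\ge|P|^2 .
\end{equation}
Also $\Hb(P)\le|P|^2+2M|P|$. Hence $2\le\alpha(\nu)\le2(1+M)$ for unit vectors $\nu$.

We use the following standard facts; see \cite{EG,Fat,Mat}. Mather measures are identified with their projections to $\T^n$.

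\smallskip
(W1) The rotation vectors of the Mather measures for $P$ are exactly the elements of $\partial\Hb(P)$. Any solution $u$ of \eqref{cell} is differentiable along each orbit $\xi$ in the Mather set, and $\dot\xi=2X(\xi)$.

\smallskip
(W2) A differentiable solution of \eqref{cell} is $C^{1,1}$, with a bound on $D^2u$ that depends only on upper bounds for $|P|$ and $\|V\|_{C^2}$. The graph of $p$ is then invariant under the Hamiltonian flow. Every probability measure invariant under $\dot\xi=2X(\xi)$ is a Mather measure for $P$.

\smallskip
The next statement combines Lemma 2.1 and Theorems 2.1 and 2.3 of \cite{JTY}. Parts (2) and (3) rest on results of Carneiro \cite{Car} and of Massart and Sorrentino \cite[Corollary 1]{MSo}, respectively.

\begin{theo}\label{known}
Let $\nu\in\R^n\setminus\{0\}$.
\begin{itemize}
\item[(1)] The infimum defining $\alpha(\nu)$ is attained at a unique $\lambda_\nu>0$. With $P=\lambda_\nu\nu$, we have $\partial\alpha(\nu)\subset\partial\Hb(P)$.
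\item[(2)] If $n=2$, then $\alpha\in C^1(\R^2\setminus\{0\})$, and $\partial\Hb(P)$ consists of positive multiples of $D\alpha(\nu)$.
\item[(3)] If $n=2$, $S_V$ is strictly convex and $D\alpha(\nu)$ is parallel to an integer vector, then the Mather set of $P$ consists of periodic orbits whose projections foliate $\T^2$.
\end{itemize}
\end{theo}

By uniqueness, $\lambda_\nu$ is continuous in $\nu$. By homogeneity,
\begin{equation}\label{euler}
\rho\cdot P=1+\Hb(P)\qquad\text{for }\rho\in\partial\alpha(\nu),\quad P=\lambda_\nu\nu .
\end{equation}

\begin{lem}\label{range}
For every $\nu\ne0$, the energy $h=\Hb(\lambda_\nu\nu)$ satisfies $s_1\le h^{-1/2}\le s_2$, where
\[
s_1=(1+2M)^{-1/2},\qquad s_2=\Big(2M^2-1+2\sqrt{1-M^2+M^4}\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Take $\rho\in\partial\alpha(\nu)$ and a Mather measure $\sigma$ for $P=\lambda_\nu\nu$ with $\int2X\,d\sigma=\rho$. Invariance gives $\int X\cdot Du\,d\sigma=0$. By \eqref{forms} and \eqref{euler},
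\[
1+h=\int2X\cdot p\,d\sigma=\int|p|^2\,d\sigma+h .
\]
Thus $\int|p|^2d\sigma=1$, and $h=1+2\int b\cdot p\,d\sigma\le1+2M$. On the other hand,
\[
(1+h)^2\le|\rho|^2|P|^2\le4(h+M^2)h .
\]
Solving this quadratic inequality for $1/h$ gives $1/h\le s_2^2$.
\end{proof}

\section{The proof of Theorem \ref{main1}}

We locate a flat piece at a simple resonance. The scale $\sqrt\ep$ and the semiconcavity estimate in Step 1 are familiar from work on Arnold diffusion; see \cite{BKZ,CX}. We need no nondegeneracy of the averaged potential.

Let $\widehat V_m$ denote the Fourier coefficients of $V$. Choose a primitive $k\in\Z^n$ such that $\overline V(y)=\sum_{j\in\Z}\widehat V_{jk}e^{2\pi ijy}$ is not identically zero. Incompressibility gives $k\cdot\overline V=0$. We can therefore choose a unit vector $\nu\perp k$ such that
\[
\{m\in\Z^n:m\cdot\nu=0\}=\Z k\qquad\text{and}\qquad g:=\nu\cdot\overline V\not\equiv0 .
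\]
As $g$ has mean zero, it is not constant. Fix $\tau_0$ with
\[
0<\tau_0<\frac1{|k|}\int_0^1\sqrt{\max g-g(y)}\,dy .
\]
Let $\alpha_\ep$ and $\Hb_\ep$ correspond to $\ep V$. It suffices to prove that, for small $\ep$, the function $\tau\mapsto\alpha_\ep(\nu+\tau\sqrt\ep\,k)$ is constant on $[-\tau_0,\tau_0]$.

Suppose not. Then there are $\ep_j\to0$, $\tau_j\to\tau\in[-\tau_0,\tau_0]$, and subgradients $\rho_j$ of $\alpha_{\ep_j}$ at $\nu+\tau_j\sqrt{\ep_j}\,k$ with $\rho_j\cdot k\ne0$. By Theorem \ref{known}(1),
\[
\rho_j\in\partial\Hb_{\ep_j}(P_j),\qquad P_j=\lambda_j(\nu+\tau_j\sqrt{\ep_j}\,k).
\]
The bounds $|P|^2\le\Hb_\ep(P)\le|P|^2+C\ep|P|$ force $\lambda_j\to1$. Let $u_j$ be a mean zero solution of the cell problem for $\ep_jV$ and $P_j$. Put $U_j=u_j/\sqrt{\ep_j}$.

\medskip
{\bf Step 1.} \emph{The functions $U_j$ are uniformly semiconcave.} The Lagrangian is $L(x,v)=\frac14|v-\ep_jV(x)|^2$. For bounded $v$, both $L_{xx}$ and $L_{xv}$ are $O(\ep_j)$. Let $\xi:[-T,0]\to\R^n$ be a curve calibrated by $u_j$ with $\xi(0)=x$; its speed is uniformly bounded. For $|z|\le1\le T$, comparison with the curves $\xi(t)\pm(1+t/T)z$ gives
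\[
u_j(x+z)+u_j(x-z)-2u_j(x)\le C(T^{-1}+\ep_jT)|z|^2 .
\]
Now take $T=\ep_j^{-1/2}$.

By periodicity, the $U_j$ are also uniformly Lipschitz. Along a subsequence, $U_j\to U$ uniformly and $DU_j\to DU$ almost everywhere.

\medskip
{\bf Step 2.} \emph{The limit equation.} With $G_j=\lambda_j\tau_jk+DU_j$, the cell problem reads
\[
2\lambda_j\ep_j^{-1/2}\,\nu\cdot DU_j+|G_j|^2+\lambda_jV\cdot\nu+\sqrt{\ep_j}\,V\cdot G_j=\int_{\T^n}|G_j|^2\,dx\quad\text{a.e.}
\]
All terms except the first are uniformly bounded, so $\nu\cdot DU=0$. By the choice of $\nu$, we have $U(x)=w(k\cdot x)$ for a $1$-periodic Lipschitz function $w$.

Test the equation with a smooth periodic function of $k\cdot x$. The first term drops out, and in the limit we find
\[
|k|^2(\tau+w')^2+g=c_0\quad\text{a.e.}
\]
for a constant $c_0\ge\max g$. Therefore
\[
\int_0^1|\tau+w'|\,dy>\tau_0\ge\Big|\int_0^1(\tau+w')\,dy\Big| .
\]
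So $w$ has points of differentiability $y_+$ and $y_-$ with $\pm(\tau+w'(y_\pm))>0$.

\medskip
{\bf Step 3.} \emph{Barriers.} Let $\Pi_\pm=\{x:k\cdot x\in y_\pm+\Z\}$. By uniform semiconcavity, the supergradients of $U_j$ at points of $\Pi_\pm$ converge uniformly to $w'(y_\pm)k$. By (W1), a lifted orbit $\xi$ in the Mather set of $P_j$ satisfies
\[
k\cdot\dot\xi=2\sqrt{\ep_j}\,k\cdot G_j(\xi)+\ep_j\,k\cdot V(\xi).
\]
For large $j$ this is positive when $\xi\in\Pi_+$ and negative when $\xi\in\Pi_-$. Hence $|k\cdot(\xi(t)-\xi(0))|\le1$ for all $t\ge0$. Every Mather measure for $P_j$ thus has rotation vector orthogonal to $k$. This contradicts $\rho_j\cdot k\ne0$. \qed

\section{Proofs of Theorems \ref{main2} and \ref{main3}}

Let $n=2$. Until the end of the proof of Theorem \ref{main2}, we assume that \emph{$V\not\equiv0$ and $S_V$ is strictly convex}. For $\psi\in\R/2\pi\Z$ put
\[
\nu=(\cos\psi,\sin\psi),\quad P=\lambda_\nu\nu,\quad h=\Hb(P),\quad s=h^{-1/2},\quad\rho=D\alpha(\nu).
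\]
These are continuous functions of $\psi$. The symbol $\oint$ denotes integration over one period in $\psi$.

The point $\rho$ runs once around the boundary of the convex body $\partial\alpha(0)$, which lies between the centered discs of radii $2$ and $2(1+M)$. In particular this boundary has length at most $4\pi(1+M)$. Since $S_V$ is $C^1$ and strictly convex, $\psi\mapsto\rho/|\rho|$ is a homeomorphism. Hence the set $\mathcal R$ of those $\psi$ for which $\rho$ is parallel to an integer vector is dense.

For $\psi\in\mathcal R$, Theorem \ref{known}(3), (W1) and (W2) provide a solution $u_\psi$ of \eqref{cell} with uniform $C^{1,1}$ bounds. Put $p_\psi=P+Du_\psi$ and $X_\psi=p_\psi+b$. The orbits of $2X_\psi$ are simple closed curves. Their homology class is the primitive vector $k\in\Z^2$ that points along $\rho$.

\begin{lem}\label{H1}
The functions $h$ and $s$ belong to $H^1(\R/2\pi\Z)$. If $M\le1$, then $\oint(s')^2d\psi\le2\pi+CM$ with an absolute constant $C$.
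\end{lem}

\begin{proof}
Let $\psi_0,\psi_1\in\mathcal R$, and use the subscripts $0,1$ for the corresponding $p,X,P,h,\rho,\nu$. By \eqref{forms},
\begin{equation}\label{pointwise}
|p_1-p_0|^2=h_1-h_0-2X_0\cdot(p_1-p_0).
\end{equation}
Integrate against a Mather measure $\sigma_0$ for $P_0$ with rotation vector $\rho_0$. Using \eqref{euler}, we get
\[
B_{01}:=\int|p_1-p_0|^2d\sigma_0=h_1-h_0-\rho_0\cdot(P_1-P_0)=|P_1|\,(\rho_1-\rho_0)\cdot\nu_1 .
\]
Define $B_{10}$ symmetrically. Both numbers are nonnegative and $|P_i|\le\sqrt{1+2M}$, so
\begin{equation}\label{bregman}
B_{01}+B_{10}\le\sqrt{1+2M}\;|\rho_1-\rho_0|\,|\psi_1-\psi_0| .
\end{equation}

Let $r=\sqrt{h+M^2}$. At every point, $|p_1-p_0|\ge\big||X_1|-|X_0|\big|\ge|r_1-r_0|$. Thus the left side of \eqref{bregman} is at least $2(r_1-r_0)^2$. Divide by $|\psi_1-\psi_0|$ and sum over partitions with points in $\mathcal R$. This shows that $r\in H^1$ and
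\[
\oint(r')^2d\psi\le2\pi(1+M)\sqrt{1+2M}.
\]
The lemma follows from $(s')^2=s^4(1+s^2M^2)(r')^2$ and Lemma \ref{range}.
\end{proof}

\begin{lem}\label{holder}
The family $p_\psi$ extends to all $\psi$, with $p_\psi=P+Du_\psi$ and $u_\psi$ a $C^{1,1}$ solution of \eqref{cell}. There is $C=C(V)$ such that, for every interval $I$,
\begin{equation}\label{modulus}
\sup_{\psi,\tilde\psi\in I}\|p_\psi-p_{\tilde\psi}\|_\infty^2\le C\omega(I),\qquad \omega(I):=\int_I(1+|h'|)\,d\psi .
\end{equation}
\end{lem}

\begin{proof}
It suffices to prove \eqref{modulus} for $\psi,\tilde\psi\in I\cap\mathcal R$, since the extension then follows by continuity. Suppose that the directions of $\rho$ sweep an angle $\vartheta>0$ over $I$. A sector of opening $\vartheta$ contains a primitive vector $k$ with $|k|\le C/\vartheta$. Choose $\psi_0\in I\cap\mathcal R$ with $\rho_0=k/T$, $T>0$. Then $T\le C/\vartheta$. For any $\psi_1\in I\cap\mathcal R$ we have $|\rho_1-\rho_0|\le C\vartheta$, so \eqref{bregman} yields
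\begin{equation}\label{TB}
TB_{01}\le C|I| .
\end{equation}

Let $\xi_x$ be the orbit of $2X_0$ starting at $x$, and let $T_x$ be its period. Then $T_x$ is the integral over $\xi_x$ of the Lipschitz one-form
\[
\beta=\frac{X_0\cdot dx}{2(h_0+|b|^2)} .
\]
Since $\curl X_0=\curl b$, we have $|d\beta|\le C$. Two distinct orbits bound an annulus of area at most one, so $|T_x-T_y|\le C$ by Stokes' theorem. Moreover $\rho_0=\int kT_x^{-1}d\sigma_0$, so $1/T$ is an average of the numbers $1/T_x$. Hence $|T_x-T|\le C$.

Now integrate \eqref{pointwise} along $\xi_x$ and use \eqref{TB}:
\begin{align*}
\int_0^{T_x}|p_1-p_0|^2(\xi_x(t))\,dt&=T_x(h_1-h_0)-k\cdot(P_1-P_0)\\
&=(T_x-T)(h_1-h_0)+TB_{01}\le C\omega(I).
\end{align*}
Because $p_1$ is uniformly Lipschitz, $|p_1-p_0|(y)$ is comparable to the distance from $(y,p_0(y))$ to the graph of $p_1$. Both graphs are invariant, and for $|t|\le1$ the Hamiltonian flow is uniformly Lipschitz on bounded sets. Therefore
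\[
|p_1-p_0|(x)\le C|p_1-p_0|(\xi_x(t))\qquad\text{for }0\le t\le1 .
\]
As $T_x\ge1/C$, we obtain $|p_1-p_0|^2(x)\le C\omega(I)$. The triangle inequality gives \eqref{modulus}.
\end{proof}

\begin{lem}\label{jordan}
For every $x$, the loop $\psi\mapsto X_\psi(x)$ is simple and has winding number one about the origin.
\end{lem}

\begin{proof}
If $X_{\psi_0}(x)=X_{\psi_1}(x)$, the two invariant graphs share an orbit. Averaging along it produces a Mather measure for both $P_0$ and $P_1$. By Theorem \ref{known}(2), $\rho_0$ and $\rho_1$ have the same direction, so $\psi_0=\psi_1$.

Let $\xi_\psi$ be the lifted orbit of $2X_\psi$ starting at $x$. By \eqref{forms}, the function $P\cdot\xi_\psi+u_\psi(\xi_\psi)$ increases at rate at least $h$. So $\xi_\psi(t)\ne x$ for $t>0$, and $\nu\cdot(\xi_\psi(t)-x)>0$ for all $\psi$ once $t$ is large. Using the loops $(\xi_\psi(t)-x)/t$, we see that $2X_\psi(x)$ is homotopic to $\nu$ in $\R^2\setminus\{0\}$.
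\end{proof}

Let $\phi=\phi(x,\psi)$ be an argument of $X_\psi(x)$, continuous in $\psi$. We normalize by the energy:
\[
q=sp_\psi,\qquad Q=sP,\qquad Y=sX_\psi=q+sb,\qquad E(\psi)=\int_{\T^2}|q-Q|^2dx .
\]
By \eqref{forms} and \eqref{mean},
\begin{equation}\label{normal}
|Y|^2=1+s^2|b|^2,\qquad\int_{\T^2}|q|^2dx=1,\qquad E=1-|Q|^2 .
\end{equation}
We write $y\wedge z=y_1z_2-y_2z_1$. Integrals with respect to $d\phi$ are Riemann--Stieltjes integrals in $\psi$. They exist because $s$ has bounded variation.

\begin{prop}[area identity]\label{area}
We have
\begin{equation}\label{identity}
\oint E\,d\psi+\int_{\T^2}\Big(|b|^2\oint s^2\,d\phi-2\oint(Y\wedge b)\,ds\Big)dx=0 .
\end{equation}
\end{prop}

\begin{proof}
Take a cyclic partition $(\psi_j)$ into intervals $I_j$. In this proof the subscript $j$ means evaluation at $\psi_j$. Each $q_j$ is the sum of $Q_j$ and a periodic gradient, so
\[
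\sum_j\int_{\T^2}q_j\wedge q_{j+1}\,dx=\sum_jQ_j\wedge Q_{j+1}.
\]
As the mesh tends to zero, the right side tends to $\oint|Q|^2d\psi=2\pi-\oint E\,d\psi$. On the left,
\[
\sum_jq_j\wedge q_{j+1}=\sum_j|Y_j||Y_{j+1}|\sin(\phi_{j+1}-\phi_j)-\sum_j(s_{j+1}-s_{j-1})\,Y_j\wedge b .
\]
Lemma \ref{holder} gives $\sum_j|\phi_{j+1}-\phi_j|^3\le C\sum_j\omega(I_j)^{3/2}\to0$. So each sine may be replaced by its argument. The expression then converges, uniformly in $x$, to
\[
\oint(1+s^2|b|^2)\,d\phi-2\oint(Y\wedge b)\,ds .
\]
Finally, $\oint d\phi=2\pi$ by Lemma \ref{jordan}.
\end{proof}

If the energy were constant, \eqref{identity} would give $b\equiv0$ at once. To measure the effect of its variation, let
\[
f(t)=2t(1-t\arccot t),\qquad t\ge0 .
\]

\begin{lem}\label{green}
With $s_1,s_2$ as in Lemma \ref{range}, for every $x$ we have $\oint s^2d\phi\ge2\pi s_1^2$ and
\begin{equation}\label{lens}
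|b|^2\oint s^2d\phi-2\oint(Y\wedge b)\,ds\ge2\pi s_1^2|b|^2-2\int_{s_1}^{s_2}f(\tau|b|)\frac{d\tau}\tau .
\end{equation}
\end{lem}

\begin{proof}
The pair $(\phi,s)$ determines $X_\psi(x)$. By Lemmas \ref{range} and \ref{jordan}, it traces a simple curve that goes once around the cylinder $(\R/2\pi\Z)\times[s_1,s_2]$. Let $\Omega$ be the part of the cylinder below this curve. For smooth functions $a(s)$ and $c(\phi,s)$ on the cylinder, Green's formula reads
\begin{equation}\label{stokes}
\oint(a\,d\phi+c\,ds)=2\pi a(s_1)+\iint_\Omega(a'-c_\phi)\,d\phi\,ds .
\end{equation}

Since $\phi$ is only continuous, we justify \eqref{stokes}. Mollify $\phi$ in $\psi$ and leave $s$ unchanged. The new curves are absolutely continuous, and \eqref{stokes} holds for them with $\mathbf 1_\Omega$ replaced by their index functions. These converge to $\mathbf 1_\Omega$ off the original curve. The number $\mathfrak n(\tau)$ of solutions of $s(\psi)=\tau$ is integrable in $\tau$, because $s$ has bounded variation. In particular the original curve has area zero. On the circle $\{s=\tau\}$ the index oscillates by at most $\mathfrak n(\tau)$. Its integral over that circle is a sum of at most $1+\mathfrak n(\tau)$ bounded increments of the mollified $\phi$. So the index is bounded by $C(1+\mathfrak n(\tau))$, and the double integrals converge by dominated convergence. The line integrals converge after an integration by parts.

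The choice $a=s^2$, $c=0$ gives the first assertion. For \eqref{lens}, assume $b(x)\ne0$, measure $\phi$ from the direction of $b(x)$, and put $t=s|b|$. Take
\[
a=s^2|b|^2,\qquad c=-2Y\wedge b=2|b|\sqrt{1+t^2}\,\sin\phi .
\]
Then $a'-c_\phi=2|b|\big(t-\sqrt{1+t^2}\cos\phi\big)$. This is negative exactly on the arc $|\phi|<\arccot t$, and its integral over that arc is $-2f(t)/s$. Now \eqref{lens} follows from \eqref{stokes}.
\end{proof}

Write $\overline E=\frac1{2\pi}\oint E\,d\psi$. Combining \eqref{identity} and \eqref{lens}, we obtain
\begin{equation}\label{key}
\pi\big(\overline E+s_1^2N^2\big)\le\int_{\T^2}\int_{s_1}^{s_2}f(\tau|b|)\frac{d\tau}\tau\,dx .
\end{equation}
We now show that each hypothesis of Theorem \ref{main2} leads to a contradiction.

\begin{proof}[{\bf Proof of Theorem \ref{main2}(1)}]
In this proof all constants are absolute, and $\|\cdot\|$ is the norm of $L^2(\T^2)$. By Lemmas \ref{range} and \ref{H1}, we may take $M\le1$ so small that $\frac9{10}\le s\le2$ and $\oint(s')^2d\psi\le7$. Note that $|Q|=s(1+h)/\alpha(\nu)\ge1/(1+M)\ge\frac12$.

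\medskip
{\bf Step 1.} Put $\zeta=q-Q$, $b^\perp=(-b_2,b_1)$ and $w=\zeta+s'b^\perp$. Since $b$ has mean zero, $\int Y\wedge b\,dx=-\int\zeta\cdot b^\perp dx$. Completing the square in \eqref{identity} gives
\[
\oint\|w\|^2d\psi=N^2\oint(s')^2d\psi-\int_{\T^2}|b|^2\oint s^2d\phi\,dx .
\]
By Lemmas \ref{H1} and \ref{green}, the right side is at most $(2\pi+CM-2\pi s_1^2)N^2$. The leading terms cancel. Since also $E\le2\|w\|^2+2(s')^2N^2$, we get
\begin{equation}\label{smallw}
\oint\|w\|^2d\psi\le CMN^2,\qquad\oint E\,d\psi\le CN^2 .
\end{equation}

{\bf Step 2.} Let $\mathcal I=\{\psi:|s'(\psi)|\le8\}$ and $F=\nu\cdot(sb-s'b^\perp)$. Then $\int F\,dx=0$, and $|F|\le CM$ for $\psi\in\mathcal I$. The cell problem $|q|^2+2sb\cdot q=1$ can be written as
\[
2|Q|(F+\nu\cdot w)=E-|\zeta|^2-2sb\cdot\zeta .
\]
Multiply by $F$, integrate in $x$, and use $2F(F+\nu\cdot w)\ge F^2-|w|^2$. This gives
\[
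\|F\|^2\le\|w\|^2+CM(E+N^2)\qquad\text{for }\psi\in\mathcal I .
\]
By \eqref{smallw}, $\int_{\mathcal I}\|F\|^2d\psi\le CMN^2$.

\medskip
{\bf Step 3.} Fix $x$ with $b(x)\ne0$. The set of $\psi$ for which $\nu$ makes an angle at most $\frac1{16}$ with the line $\R b(x)$ has measure $\frac14$. The complement of $\mathcal I$ has measure at most $\frac7{64}$. So on a subset of $\mathcal I$ of measure at least $\frac9{64}$,
\[
|F|\ge\Big(\frac9{10}\cos\frac1{16}-\frac12\Big)|b|\ge\frac13|b| .
\]
Thus $\int_{\mathcal I}\|F\|^2d\psi\ge N^2/64$. As $N>0$, Step 2 gives $M\ge1/(64C)$. This is impossible if $\|V\|_\infty\le\ep_*$ and $\ep_*$ is a small enough absolute constant.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main2}(2)}]
The function $f(t)/t$ is positive and has the primitive $t-(1+t^2)\arccot t$. Hence $\int_0^\infty f(t)\,dt/t=\pi/2$, and \eqref{key} gives $s_1^2N^2<\frac12$. This says that $\|V\|_2^2<2(1+\|V\|_\infty)$, contrary to the hypothesis.
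\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main2}(3)}]
The hypothesis is $N\ge\frac23M$. Put $m=s_1M$, so that $m^2=M^2/(1+2M)$.

\medskip
{\bf Step 1.} \emph{A lower bound for $\overline E$ when $M\le2$.} By \eqref{normal},
\begin{align*}
2-2|Q|=\int|q-\nu|^2dx&\ge\int\big(|Y|-|\nu+sb|\big)^2dx\\
&=\int\frac{4s^2(\nu\cdot b)^2}{(|Y|+|\nu+sb|)^2}\,dx\ge\int\frac{(\nu\cdot b)^2}{h+\sqrt h\,\nu\cdot b+|b|^2}\,dx .
\end{align*}
Since $|b|\le M\le\sqrt{1+2M}$, the last denominator does not decrease if $h$ is replaced by its upper bound $1+2M$. With $v=s_1b$ we obtain
\[
1-|Q|\ge d(\psi):=\frac12\int_{\T^2}\frac{(\nu\cdot v)^2}{1+\nu\cdot v+|v|^2}\,dx .
\]
This denominator is at least $\frac34$, so $d\le\frac23m^2<1$. Hence $E\ge2d-d^2\ge2d(1-m^2/3)$. Pairing $\nu$ with $-\nu$ and using the convexity of $y\mapsto1/y$, we see that the mean of $d$ is at least $s_1^2N^2/(4(1+m^2))$. Therefore
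\[
\overline E\ge\frac{3-m^2}{6(1+m^2)}\,s_1^2N^2 .
\]
We have $m^2\le\frac13$ for $M\le1$, and $m^2\le\frac45$ for $M\le2$. So for all $M$,
\begin{equation}\label{theta}
\overline E+s_1^2N^2\ge\theta s_1^2N^2,\qquad
\theta=\begin{cases}4/3,&M\le1,\\ 6/5,&1<M\le2,\\ 1,&M>2.\end{cases}
\end{equation}

{\bf Step 2.} \emph{Reduction to one variable.} Let $\bar f(t)=2t(1-t)$ for $t\le\frac12$ and $\bar f(t)=\frac12$ for $t\ge\frac12$. Then $f\le\bar f$. For $t\le\frac12$ this holds because $\arccot t\ge1$. For $t\ge\frac12$ it follows from $\arctan z\ge z-z^2/4$ with $z=1/t$.

The function $\bar f$ is concave and nondecreasing, so $\int f(\tau|b|)\,dx\le\bar f(\tau N)$. Put $\gamma=s_2/s_1$. By \eqref{key} and \eqref{theta}, the inequality
\begin{equation}\label{onevar}
\pi\theta t^2\le\int_1^\gamma\bar f(ty)\frac{dy}y
\end{equation}
holds for $t=s_1N$. Since $\bar f(t)/t$ is nonincreasing, it also holds for every smaller $t>0$. From now on we take
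\[
t=\frac23m=\frac{2M}{3\sqrt{1+2M}} .
\]

We need two facts about $\gamma=\gamma(M)$. First, $s_2^2\le1+M^2+M^4$ and
\[
(1+M+M^3)^2-(1+2M)(1+M^2+M^4)=M^4(1-M)^2 .
\]
So $\gamma\le\Gamma:=1+M+M^3$. Second, differentiation gives
\begin{equation}\label{dgamma}
(\log\gamma)'=\frac1{1+2M}+\frac M{\sqrt{1-M^2+M^4}}\le\frac{2(1+M)}{1+2M}.
\end{equation}

{\bf Case 1: $M\le\frac35$.} Here $\Gamma t<\frac12$, so \eqref{onevar} implies
\[
\tfrac43\pi t^2\le(\Gamma-1)t\big(2-(\Gamma+1)t\big)\le M(1+M^2)\,t\,\big(2-(2+M)t\big).
\]
Multiply by $\sqrt{1+2M}/(Mt)$ and use $2\sqrt{1+2M}\le\frac{13}6+\frac43M$. We get
\[
\frac{8\pi}9\le(1+M^2)\Big(\frac{13}6-\frac23M^2\Big)\le\frac{13}6+\frac32M^2<2.71 .
\]
This is false, since $8\pi/9>2.79$.

\medskip
{\bf Case 2: $M>\frac35$.} As $\bar f\le\frac12$, inequality \eqref{onevar} implies
\[
\Phi_\theta(M):=\frac{4\pi\theta}9\,\frac{M^2}{1+2M}-\frac12\log\gamma(M)\le0 .
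\]
For fixed $\theta$, \eqref{dgamma} gives
\[
\Phi_\theta'(M)\ge\frac{1+M}{1+2M}\Big(\frac{8\pi\theta M}{9(1+2M)}-1\Big).
\]
At the left endpoints of the three ranges of $M$ we have the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\theta&M&\frac{8\pi\theta M}{9(1+2M)}&\frac{4\pi\theta M^2}{9(1+2M)}&\frac12\log\gamma\\ \hline
4/3&3/5&>1.01&>0.304&\le\frac12\log1.816<0.299\\
6/5&1&>1.11&>0.558&=\frac12\log3<0.550\\
1&2&>1.11&>1.11&=\frac14\log(35+10\sqrt{13})<1.07
\end{array}
\]
Since $M/(1+2M)$ is increasing, each $\Phi_\theta$ is positive at the listed point and increasing to the right of it. This contradiction completes the proof.
\end{proof}

The last proof is a codimension count, similar in spirit to that of Bernard and Contreras \cite{BC} for perturbations by potentials. The bound \eqref{window} supplies the compactness needed for openness.

\begin{proof}[{\bf Proof of Theorem \ref{main3}}]
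Call $(h,V)\in(0,\infty)\times\mathcal V$ \emph{foliated} if, for some $P$ with $\Hb(P)=h$, equation \eqref{cell} has a $C^1$ solution for which all orbits of $2X$ are closed and in the class $e_1=(1,0)$. By \eqref{forms} and \eqref{mean}, the periods are at most $P\cdot e_1/h\le h^{-1/2}$. So (W2) and the Arzel\`a--Ascoli theorem show that the foliated pairs form a closed set. This set is invariant under $(h,V)\mapsto(A^2h,AV)$ for $A>0$.

\medskip
{\bf Step 1.} \emph{The set $\mathcal G$.} Suppose that $V\not\equiv0$ and $S_{AV}$ is strictly convex. By Theorem \ref{known}(3), some pair $(h,AV)$ is foliated, with $h$ in the range that Lemma \ref{range} gives for $AV$. Then $(h/A^2,V)$ is foliated. By \eqref{window}, $h/A^2$ lies in a compact interval $J(V)\subset(0,\infty)$ whose endpoints are continuous functions of $\|V\|_\infty$ and $\|V\|_2$. Let
\[
\mathcal G=\{V\not\equiv0:\ (h,V)\text{ is not foliated for any }h\in J(V)\}.
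\]
This set is open, and its elements have flat pieces at all amplitudes. It remains to prove that it is dense.

\medskip
{\bf Step 2.} \emph{Two independent constraints.} Let $\ell(x;h,V)$ be the distance in $\R^2$ from $x$ to $x+e_1$ for the Finsler metric $\sqrt{h+|b|^2}\,|v|-b\cdot v$. Suppose that $(h,V)$ is foliated. Then this metric is at least $p\cdot v$, with equality when $v$ points along $X$. So the lifted orbits are globally minimizing geodesics, and $\ell(x;h,V)=P\cdot e_1$ for all $x$.

These orbits keep minimizing beyond $x+e_1$. Hence the minimizer from $x$ to $x+e_1$ is unique and has no conjugate points. It follows that $\ell(x;\cdot,\cdot)$ is smooth near $(h,V)$ along any finite dimensional family. Its derivative in a direction $W\in\mathcal V$ is $-\int W\cdot p\,dt$, taken over one period of the orbit through $x$.

Choose points $x_0,x_1,x_2$ on three distinct closed orbits $\xi_0,\xi_1,\xi_2$. For $i=1,2$, take $W_i\in\mathcal V$ that equals $\dot\xi_i$ on $\xi_i$ and vanishes on the other two orbits. Such a field is the rotated gradient of a suitable function that is supported near the smooth curve $\xi_i$ and vanishes on it. Since $\dot\xi_i\cdot p=|p|^2+h>0$, the map
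\[
\Psi=\big(\ell(x_1;\cdot,\cdot)-\ell(x_0;\cdot,\cdot),\ \ell(x_2;\cdot,\cdot)-\ell(x_0;\cdot,\cdot)\big)
\]
has rank two in the directions $W_1,W_2$ near $(h,V)$. It vanishes at every foliated pair.

\medskip
{\bf Step 3.} \emph{Density.} Fix $V\not\equiv0$ and a compact interval $J\subset(0,\infty)$ that contains $J(V)$ in its interior. The set of $h\in J$ for which $(h,V)$ is foliated is compact. If it is empty, then $V\in\mathcal G$. Otherwise cover it by finitely many of the neighborhoods from Step 2. Let $W_1,\dots,W_l$ be all the fields so obtained, and put $V_z=V+\sum_iz_iW_i$.

For a small ball $B\subset\R^l$ about the origin, the set
\[
\{(h,z)\in J\times B:\ (h,V_z)\text{ is foliated}\}
\]
lies in finitely many submanifolds of dimension $l-1$. Its projection to $B$ therefore has measure zero. Thus $V_z\in\mathcal G$ for almost every small $z$.
\end{proof}

\end{document}
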